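# Multi-Component Peakons and Invariant Polygonal Flows in Spaces of Constant Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multi-component modified Camassa–Holm equations of Qu, Song and Yao describe non-stretching flows of smooth curves in spheres and hyperbolic spaces. We extend this correspondence to peakons, which describe geodesic polygons moving with constant angles. In the hyperbolic case the $N$-peakon system is solved by determinants and Pfaffians for any number $d$ of components. For $d\ge2$, almost every polygonal flow exists for all time if signed edge lengths are allowed, and it splits into rotating pairs with an explicit scattering law. For $d\ge3$ the scattering changes the planes of rotation. Almost every spectral datum gives a global collision-free peakon solution once the masses are large. Both global results fail for $d=1$.

*Key words:* invariant curve flow; modified Camassa–Holm equation; peakon; vector continued fraction; Pfaffian

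## 1 Introduction

Many integrable equations govern the curvatures of a curve that moves without stretching. Hasimoto [15] found this for the nonlinear Schrödinger equation. The modified KdV and KdV equations arise in the same way in Euclidean and centro-equiaffine geometry [8, 11].

Equations with peaked solitons also have such descriptions. The best known are the Camassa–Holm (CH) equation [5] and the modified CH equation [19], whose curve flows appear in [8] and [14]. Qu, Song and Yao [20] introduced the multi-component modified CH equations

$$m_t=\tfrac12(Qm)_x-(u\wedge u_x)m,\qquad m=u-\varepsilon u_{xx},\qquad Q=|u|^2-\varepsilon|u_x|^2, \tag{1.1}$$

where $u\in\mathbb R^d$, $\varepsilon=\pm1$ and $a\wedge b=ab^T-ba^T$. They derived (1.1) from curve flows in the sphere $\mathbb S^{d+1}$ ($\varepsilon=-1$) and the hyperbolic space $\mathbb H^{d+1}$ ($\varepsilon=1$), and they gave Lax pairs. Their curves are smooth, so peakons are not covered.

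Inverse spectral methods for peakons go back to Beals, Sattinger and Szmigielski [3]. For (1.1) with $\varepsilon=1$, two cases have been integrated.

- For $d=1$ and positive amplitudes, Chang and Szmigielski [7] obtained determinant formulae and sufficient conditions for global existence, and proved that the peakons form pairs. A related lattice is studied in [6].
- For $d=2$, equation (1.1) is the Hirota-type equation of [2]. Anco, Chang and Szmigielski [1] solved its peakon system by complex rational interpolation and exhibited the formation of pairs graphically.

Both solutions use the commutativity of $\mathbb R$ or $\mathbb C$, and to our knowledge none is available for $d\geq3$. Clifford algebra methods have recently been applied to a different, quadratic vector CH system [16, 17]. Planar curves with singular points, associated with the scalar modified CH equation, are considered in [10].

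Our purpose is to carry the correspondence of [20] over to peakons and to determine their motion for every $d$. We use the averaging rule and the transfer matrices of [7], with Clifford-valued entries. The inverse problem then leads to vector continued fractions of the type introduced by Wynn [22] and Graves-Morris [12]. The uniqueness of the associated interpolants and the appearance of Pfaffians are known in that theory [12, 13]. We prove the versions that we need.

The paper is arranged as follows. Section 2 identifies peakons with polygonal flows in both geometries. In Section 3 the hyperbolic flow is written as a vector lattice and linearized. Section 4 gives the explicit solution for all $d$ and $N$. The scattering law is derived in Section 5, and global existence is studied in Section 6. Section 7 collects some final remarks.

## 2 Polygonal flows on $\mathbb S^{d+1}$ and $\mathbb H^{d+1}$

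Let $\phi=(e_0,e_1,\dots,e_{d+1})^T$ be an orthonormal frame in the ambient Euclidean or Minkowski space, with $e_0=\gamma$ the position vector. Its derivatives are given by matrices

$$Y(f,\eta,\xi,\Theta)=\begin{pmatrix}0&f&\eta^T\\ \varepsilon f&0&\xi^T\\ \varepsilon\eta&-\xi&\Theta\end{pmatrix},\qquad \eta,\xi\in\mathbb R^d,\quad\Theta\in\mathfrak{so}(d).$$

Fix $\lambda>0$. Where $m=0$, the Lax pairs of [20] reduce to

$$\phi_x=U\phi,\quad \phi_t=V\phi,\qquad U=Y(1,0,0,0),\quad V=Y\big(\tfrac12Q+\varepsilon\lambda^{-2},\lambda^{-1}u_x,\varepsilon\lambda^{-1}u,-u\wedge u_x\big). \tag{2.1}$$

We call $u$ a *peaked field* if it is continuous, is smooth up to the boundary of each strip cut out by smooth curves $x_1(t)<\dots<x_N(t)$, and satisfies

$$u-\varepsilon u_{xx}=2\sum_{j=1}^N m_j(t)\,\delta_{x_j(t)},\qquad m_j\neq0 .$$

A bar will denote, in this section, the mean of the two one-sided limits at $x_j$. As in [1, 7], $u$ is a *conservative solution* if (1.1) holds when products with $\delta_{x_j}$ are evaluated by such means. This says that

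$$\dot x_j=-\tfrac12\overline{Q},\qquad \dot m_j=-\overline{u\wedge u_x}\;m_j. \tag{2.2}$$

In particular, the *masses* $\mu_j=|m_j|$ are constant.

At $x_j$ we impose the jump

$$\phi(x_j+)=C_j\phi(x_j-),\qquad C_j=(1-\lambda M_j)^{-1}(1+\lambda M_j),\qquad M_j=Y(0,0,m_j,0). \tag{2.3}$$

The matrix $C_j$ fixes $e_0$ and turns $e_1$ towards $\sum_i m_{j,i}e_{i+1}$ through the angle $\theta_j=2\arctan(\lambda\mu_j)$. Thus $\gamma$ is a geodesic polygon with arc-length $x$ and natural frame $\phi$. Its discrete curvature $2\tan(\theta_j/2)$, a quantity familiar from the motion of discrete curves [9], equals $2\lambda\mu_j$.

We now compute the compatibility conditions. On an edge $u_{xx}=\varepsilon u$, so $Q$ and $u\wedge u_x$ do not depend on $x$. Since $[U,Y(f,\eta,\xi,\Theta)]=Y(0,\xi,\varepsilon\eta,0)$, we have $V_x=[U,V]$, and (2.1) is compatible there.

At a vertex, put $Y_\pm=V(x_j\pm)+\dot x_jU$. The condition is $\dot C_j=Y_+C_j-C_jY_-$. Multiplying it on both sides by $1-\lambda M_j$ gives

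$$2\lambda\dot M_j=(Y_+-Y_-)+\lambda[Y_++Y_-,M_j]-\lambda^2M_j(Y_+-Y_-)M_j. \tag{2.4}$$

The jump of $u_x$ is $-2\varepsilon m_j$, so

$$Y_+-Y_-=Y\big(2\langle\overline{u_x},m_j\rangle,\,-2\varepsilon\lambda^{-1}m_j,\,0,\,2\varepsilon\,u\wedge m_j\big).$$

For $Y=Y(f,\eta,\xi,\Theta)$, matrix multiplication gives

$$[Y,M_j]=Y(-\langle\eta,m_j\rangle,fm_j,\Theta m_j,m_j\wedge\xi),\qquad M_jYM_j=-\langle\xi,m_j\rangle M_j .$$

Hence the last term of (2.4) vanishes, and (2.4) becomes

$$Y(0,0,\dot m_j,0)=Y\big(0,(\dot x_j+\tfrac12\overline Q)m_j,-\overline{u\wedge u_x}\,m_j,0\big).$$

This is exactly (2.2), and we arrive at the following theorem.

**Theorem 1.** *Let $\varepsilon=\pm1$. A peaked field is a conservative solution of (1.1) if and only if (2.1) and (2.3) are compatible. In that case the geodesic polygon $\gamma$ moves by the non-stretching flow*

$$\gamma_t=\big(\tfrac12Q+\varepsilon\lambda^{-2}\big)e_1+\lambda^{-1}\sum_{i=1}^d u_{i,x}e_{i+1},$$

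*and all its angles $\theta_j$ are constant.*

For $\varepsilon=-1$ and $\lambda=1$, this is the velocity found in [20] for smooth curves.

## 3 An integrable vector lattice

From now on $\varepsilon=1$ and $u=\sum_jm_je^{-|x-x_j|}$. We work in the Clifford algebra of $\mathbb R^d$, where $ab+ba=2\langle a,b\rangle$ and $a^{-1}=a/|a|^2$ for vectors. A tilde denotes reversal of the order of factors. We use the identity

$$\langle a,b\rangle c+(a\wedge b)c=\tfrac12(abc+cba).$$

### 3.1 The lattice and its Lax pair

Put $h_j=m_je^{x_j}$. To the right of $x_j$ and before the next peak, $u=a_je^{-x}+b_je^x$, with $a_j=\sum_{k\le j}h_k$ and $b_j=\sum_{k>j}\mu_k^2h_k^{-1}$. There $Q=4\langle a_j,b_j\rangle$ and $u\wedge u_x=2a_j\wedge b_j$. So (2.2) reads

$$\dot h_j=-\tfrac12(Z+\tilde Z),\qquad Z=a_jb_jh_j+h_jb_{j-1}a_{j-1}.$$

Here $Z=\mu_j^2a_{j-1}+h_jb_jh_j+a_{j-1}b_jh_j+h_jb_ja_{j-1}$ is a vector, so $\dot h_j=-Z$. Set

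$$z_j=\mu_j^{-2},\qquad y_j=\frac{h_j}{z_{j+1}\cdots z_N},\qquad A_j=z_jA_{j-1}+y_j,\qquad B_{j-1}=z_jB_j+y_j^{-1},$$

with $A_0=B_N=0$. Then

$$\begin{aligned}\dot y_j&=-A_jB_jy_j-y_jB_{j-1}A_{j-1}\\&=-A_{j-1}-y_jB_jy_j-z_j(A_{j-1}B_jy_j+y_jB_jA_{j-1}),\end{aligned} \tag{3.1}$$

and the edge lengths are

$$x_{j+1}-x_j=\log\frac{\mu_j\mu_{j+1}|y_{j+1}|}{|y_j|}. \tag{3.2}$$

We study (3.1) on $\mathcal M=(\mathbb R^d\setminus\{0\})^N$ for all $z_j\ge0$. The limiting values $z_j=0$ will be needed in Section 6.

For $z_j>0$, a solution of (3.1) is a peakon solution as long as the numbers (3.2) are positive. The computation of Section 2 applies edge by edge whatever their signs. Thus (3.1) always describes a flow of polygons with signed edge lengths.

The lattice has the Lax representation $\dot T_j=L_jT_j-T_jL_{j-1}$, where

$$T_j=\begin{pmatrix}z_j&y_j\\ zy_j^{-1}&1\end{pmatrix},\qquad L_j=\begin{pmatrix}z^{-1}-A_jB_j&-z^{-1}A_j\\-B_j&B_jA_j\end{pmatrix}.$$

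Indeed, both products have diagonal entries $z_j/z-A_jB_{j-1}$ and $z_jB_jA_{j-1}$. The $(1,2)$ entry of the equation is (3.1). The $(2,1)$ entry is the reverse of (3.1), written for $y_j^{-1}$.

Let $(q_j,p_j)^T=T_j\cdots T_1(0,1)^T$. Since $L_0(0,1)^T=0$ and $B_N=0$,

$$\dot p_N=0,\qquad z\dot q_N=q_N-A_Np_N,\qquad A_N=q_N|_{z=0}. \tag{3.3}$$

### 3.2 The Weyl function

Define $X_j=(D_j,P_j,E_j)=(p_j\tilde p_j,q_j\tilde p_j,q_j\tilde q_j)$, so that $X_0=(1,0,0)$. By induction, $D_j$ and $E_j$ are scalar polynomials, $P_j$ is a vector polynomial, and $X_j=G_jX_{j-1}$. Here $G_j=G(z_j,y_j)$, and the linear map $G(s,y):(D,P,E)\mapsto(D',P',E')$ is defined by

$$\begin{gathered}D'=D+2z\langle y^{-1},P\rangle+z^2|y|^{-2}E,\qquad P'-D'y=(s-z)(P+zEy^{-1}),\\ E'-2\langle y,P'\rangle+|y|^2D'=(s-z)^2E.\end{gathered} \tag{3.4}$$

Introduce the Lorentzian form $(X,\hat X)=D\hat E+E\hat D-2\langle P,\hat P\rangle$. Let $\mathcal P_n$ be the space of real polynomial triples with $\deg D\le n$ and $\deg P,\deg E\le n-1$. In particular $\mathcal P_0=\mathbb RX_0$. The map $G$ has three properties.

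- **(G1)** $(GX,G\hat X)=(s-z)^2(X,\hat X)$.
- **(G2)** At $z=s$, $G$ has rank one, and its image is spanned by $(1,y,|y|^2)$.
- **(G3)** A polynomial triple $X$ lies in $\mathcal P_{n-1}$ if and only if $GX\in\mathcal P_n$.

The first two hold because (3.4) writes $G$ as $\operatorname{diag}(1,(s-z)I,(s-z)^2)$ composed on each side with an isometry. For (G3), compare the coefficients of $z^n$ in (3.4). In either direction, the coefficient of $z^{n-2}$ in $E$ is $|y|^2$ times that of $z^n$ in $D'$, and the other top terms cancel.

It follows that $X_j\in\mathcal P_j$, $D_j(0)=1$ and $|P_j|^2=D_jE_j$. The functions $W_j=P_j/D_j=q_jp_j^{-1}$ satisfy $W_0=0$ and $W_j=F_j(W_{j-1})$, where

$$F_j(W)=(z_jW+y_j)(1+zy_j^{-1}W)^{-1}=y_j+(z_j-z)\big(zy_j^{-1}+W^{-1}\big)^{-1}. \tag{3.5}$$

We write $X=(D,P,E)$ for $X_N$ and call $W=W_N$ the *Weyl function*. By (3.3), $D$ is conserved and $zW_t=W-W|_{z=0}$. Therefore

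$$W(z,t)=\frac1{2\pi i}\oint\frac{e^{t/w}\,W(w,0)}{w-z}\,dw, \tag{3.6}$$

where the contour is a small circle about $0$ and $z$ lies inside it. The result is rational in $z$ with denominator $D$. In particular, a partial fraction $r/(1-\zeta z)$ evolves by $r\mapsto e^{\zeta t}r$.

## 4 Explicit multi-peakon solutions

Let $\mathcal S_n$ be the set of triples in $\mathcal P_n$ that satisfy $D(0)=1$ and $|P|^2=DE$ and have no common complex zero. For such a triple, $W=P/D$ has a well-defined value in $\mathbb R^d\cup\{\infty\}$ at each real point.

We call $y\in\mathcal M$ *non-resonant* if $D(z_j)\ne0$ for all $j$. This condition is conserved. It implies $X\in\mathcal S_N$, because $G_j$ is invertible for $z\ne z_j$. It holds when all $y_j$ are positive multiples of one vector, so it fails only on a proper algebraic subset of $\mathcal M$.

We use three standard facts about semialgebraic sets [4, Chapter 2]. Semialgebraic maps do not raise dimension, injective ones preserve it, and a semialgebraic set is a finite union of smooth manifolds.

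**Lemma 1.** *Each $X\in\mathcal S_N$ comes from at most one $y\in\mathcal M$. This point is recovered by $y_j=W_j(z_j)$ and $X_{j-1}=G_j^{-1}X_j$, for $j=N,\dots,1$. The set $\Sigma\subset\mathcal S_N$ of triples that come from no $y$ is semialgebraic, and $\dim\Sigma\le d(N-1)$.*

*Proof.* Let $X\in\mathcal S_n$. If $X=G(s,y)X'$ with $X'$ polynomial, then $W(s)=y$ by (G2). Conversely, suppose that $W(s)=y\notin\{0,\infty\}$. Then $P-Dy$ vanishes at $s$, and

$$E-2\langle y,P\rangle+|y|^2D=|P-Dy|^2/D$$

has a double zero there. So (3.4) can be solved for a unique polynomial triple $X'$. It lies in $\mathcal S_{n-1}$ by (G1) and (G3). This proves the first two assertions. It also shows that the recursion stops only if $W_n(z_n)\in\{0,\infty\}$ for some $n$.

Next, an element of $\mathcal S_n$ is determined by the values of $W$ at any $n$ distinct real points. Suppose that $X$ and $\hat X$ have the same values. They are null and are proportional at these points, so $(X,\hat X)$ has $n$ double zeros. Its degree is at most $2n-1$, so it vanishes identically. Orthogonal real null vectors of a Lorentzian form are proportional. The normalization and the absence of common zeros then give $X=\hat X$.

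Take $z_n$ as one of the $n$ points. We find that the elements of $\mathcal S_n$ with $W(z_n)\in\{0,\infty\}$ form a set of dimension at most $d(n-1)$. Each element of $\Sigma$ is the image of such an element under some $G_N\cdots G_{n+1}$. This adds $d(N-n)$ parameters. ∎

The recursion can be solved in closed form. Fix $j$, and put $I=\{j,\dots,N\}$, $n=|I|$ and $\Delta(z)=\prod_{k\in I}(z-z_k)$. Let $\ell_1,\dots,\ell_n$ be the functionals $f\mapsto f^{(i)}(s)$, where $s$ runs over the distinct zeros of $\Delta$ and $i$ is less than the multiplicity of $s$. Put

$$K(z,w)=\frac{|W(z)-W(w)|^2}{z-w},\qquad K_{ab}=(\ell_a)_z(\ell_b)_wK .$$

**Theorem 2.** *Let $d,N\ge1$, let the masses $\mu_k>0$ be arbitrary, and let the initial data be non-resonant. Let $W$ be given by (3.6). Throughout the interval of existence, the vectors $S_j=\sum_{k\ge j}m_ke^{x_k}$ are*

$$S_j=\det\begin{pmatrix}K_{ab}&\ell_a(|W|^2)\\ \ell_b(W/z)&0\end{pmatrix}\bigg/\det\begin{pmatrix}K_{ab}&\ell_a(|W|^2)\\ \ell_b(1/z)&-1\end{pmatrix}. \tag{4.1}$$

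*The numerator is taken componentwise, and the denominator does not vanish. With $S_{N+1}=0$,*

$$x_j=\log\frac{|S_j-S_{j+1}|}{\mu_j},\qquad m_j=e^{-x_j}(S_j-S_{j+1}).$$

*If the masses are distinct, put $w_a=W(\mu_a^{-2},t)$, $w_0=0$ and $\mu_0=0$. Let $I'=I$ for odd $n$ and $I'=I\cup\{0\}$ for even $n$. Then*

$$S_j=\frac{\operatorname{Pf}\begin{pmatrix}\mathsf K&(w_a)\\-(w_b)&0\end{pmatrix}}{\operatorname{Pf}\begin{pmatrix}\mathsf K&\mathbf 1\\-\mathbf 1^T&0\end{pmatrix}},\qquad \mathsf K=\left(\frac{|w_a-w_b|^2}{\mu_a^2-\mu_b^2}\right)_{a,b\in I'},\quad \mathsf K_{aa}=0. \tag{4.2}$$

*Proof.* Put $\mathcal G=G_N\cdots G_j$ and $\mathcal X=X/D=(1,W,|W|^2)$. Congruences below refer to germs at the zeros of $\Delta$, where $\mathcal X$ is regular. Let $\mathcal L$ be the space of $\hat X=(\hat D,\hat P,\hat E)\in\mathcal P_n$ such that

$$\hat X\equiv\hat D\mathcal X\pmod\Delta,\qquad(\mathcal X,\hat X)\equiv0\pmod{\Delta^2}. \tag{4.3}$$

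We claim that $\mathcal L=\mathbb R\,\mathcal GX_0$.

By (G2) and the Cauchy–Binet formula, all $2\times2$ minors of $\mathcal G$ are divisible by $\Delta$. Since $X=\mathcal GX_{j-1}$, this and (G1) give, for every constant triple $Z$,

$$\mathcal GZ\equiv f_Z\mathcal X\pmod\Delta,\qquad(\mathcal X,\mathcal GZ)\equiv0\pmod{\Delta^2},$$

where $f_Z$ is the first component of $\mathcal GZ$. In particular $\mathcal GX_0\in\mathcal L$.

Conversely, let $\hat X=\hat D\mathcal X+\Delta H\in\mathcal L$. Then $(\mathcal X,H)\equiv0\pmod\Delta$, so

$$(\hat X,\mathcal GZ)=\hat D(\mathcal X,\mathcal GZ)+\Delta(H,\mathcal GZ)\equiv0\pmod{\Delta^2}.$$

Hence $(\mathcal G^{-1}\hat X,Z)=\Delta^{-2}(\hat X,\mathcal GZ)$ is a polynomial for every $Z$. So $\mathcal G^{-1}\hat X$ is a polynomial triple, and it lies in $\mathcal P_0$ by (G3). This proves the claim.

An element of $\mathcal P_n$ satisfying the first congruence in (4.3) is determined by $\hat D$. By partial fractions, these elements are exactly

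$$\hat X(z)=\Delta(z)\left[\ell_w\!\left(\frac{\mathcal X(w)}{z-w}\right)+cX_0\right],\qquad\ell=\sum_b\beta_b\ell_b,\quad \beta_b,c\in\mathbb R .$$

We have $(\mathcal X(z),\mathcal X(w))=|W(z)-W(w)|^2$ and $(\mathcal X,X_0)=|W|^2$. The second congruence therefore becomes

$$\sum_bK_{ab}\beta_b+c\,\ell_a(|W|^2)=0,\qquad a=1,\dots,n. \tag{4.4}$$

By the claim, (4.4) has a one-dimensional solution space. At $z=0$, the first two components of $\mathcal GX_0$ are $1$ and $\sum_{k\ge j}z_{k+1}\cdots z_Ny_k=S_j$. So every nonzero solution satisfies

$$\ell(1/z)-c\neq0,\qquad S_j=\frac{\hat P(0)}{\hat D(0)}=\frac{\ell(W/z)}{\ell(1/z)-c}.$$

Cramer's rule gives (4.1).

For distinct masses, index the functionals by $I$ and put $\alpha_b=\mu_b^2\beta_b$ and $\alpha_0=-c$. Then (4.4) becomes

$$\sum_{b\in I\cup\{0\},\,b\ne a}\frac{|w_a-w_b|^2}{\mu_a^2-\mu_b^2}\,\alpha_b=0\qquad(a\in I),$$

and $S_j=\sum\alpha_bw_b/\sum\alpha_b$. The skew matrix $\mathsf K$ has odd order, so its kernel is nonzero. Every kernel vector solves this system, with $\alpha_0=0$ if $n$ is odd. Hence the kernel is one-dimensional, and it is spanned by the signed Pfaffians of the principal submatrices of order $|I'|-1$. Expanding the bordered Pfaffians gives (4.2). ∎

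**Remark 1.** Solutions with resonant data are limits of (4.1), by continuous dependence on the initial data. They need not be determined by $W$. For example, $N=2$ and $h_2=-h_1$ give $W\equiv0$.

## 5 Scattering of rotating pairs

In Sections 5 and 6 we take $d\ge2$ and extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^d$. A vector $r$ is *isotropic* if $\langle r,r\rangle=0$.

Put $\nu=\lceil N/2\rceil$. Let $\mathcal R$ be the set of *spectral data* $(\zeta_k,r_k)_{k=1}^\nu$ with the following properties.

- $\operatorname{Re}\zeta_1<\dots<\operatorname{Re}\zeta_\nu$.
- If $N$ is odd, exactly one $k$ has $\zeta_k=0$, and for it $r_k\in\mathbb R^d\setminus\{0\}$.
- Every other $k$ has $\operatorname{Im}\zeta_k>0$ and a nonzero isotropic $r_k\in\mathbb C^d$.

This is a semialgebraic manifold of dimension $dN$. We embed it in $\mathcal S_N$ by

$$W=\sum_k\operatorname{Re}\frac{r_k}{1-\zeta_kz},\qquad D=\prod_k(1-\zeta_kz)(1-\bar\zeta_kz), \tag{5.1}$$

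where $z$ is treated as real in taking $\operatorname{Re}$. Isotropy makes $E=D|W|^2$ a polynomial. Since $D$ has no real zeros, there is no resonance. The flow on $\mathcal R$ is $r_k\mapsto e^{\zeta_kt}r_k$.

### 5.1 Free blocks

A *block* is one site or two adjacent sites. Let $j$ be its last index. We associate with it a Weyl function, and also the derivative $J$ at $W=0$ of its map (3.5), written in the variable $\omega=1/z$.

**Case 1: a single site.** Put $y_j=\rho$ and $\zeta=0$. In isolation $\rho$ is constant and $W=\rho$. The derivative of $F_j$ at $0$ is $J(\omega)=z_j-\omega^{-1}$.

**Case 2: a pair.** Two linearly independent vectors can be written uniquely as

$$y_{j-1}=-\operatorname{Re}(\zeta\rho),\qquad y_j=\operatorname{Re}\rho,$$

with $\operatorname{Im}\zeta>0$ and $\rho\neq0$ isotropic. In isolation, (3.1) reads $\dot y_{j-1}=-y_{j-1}y_j^{-1}y_{j-1}$ and $\dot y_j=-y_{j-1}$. This is equivalent to $\dot\zeta=0$ and $\dot\rho=\zeta\rho$.

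The two peakons thus keep the signed distance $\log(\mu_{j-1}\mu_j/|\zeta|)$ and travel with velocity $\operatorname{Re}\zeta$. Their amplitudes rotate with angular velocity $\operatorname{Im}\zeta$ in the oriented plane determined by the complex line $[\rho]$.

Put $p=1+zy_j^{-1}y_{j-1}$. A computation in this plane gives $\rho p=\tilde p\rho=(1-\zeta z)\rho$ and $p\tilde p=(1-\zeta z)(1-\bar\zeta z)$. Hence

$$F_j\circ F_{j-1}(0)=\operatorname{Re}\frac{(1-z_j\zeta)\rho}{1-\zeta z}. \tag{5.2}$$

From (3.5) we obtain

$$F_j(W)-F_j(W')=(z_j-z)(1+zW'y_j^{-1})^{-1}(W-W')(1+zy_j^{-1}W)^{-1}.$$

So the derivative of $F_j\circ F_{j-1}$ at $0$ is $v\mapsto(z_{j-1}-z)(z_j-z)\tilde p^{-1}vp^{-1}$. Vectors orthogonal to the plane commute with $p$. Therefore

$$J(\omega)=\frac{(1-z_{j-1}\omega)(1-z_j\omega)}{(\omega-\zeta)(\omega-\bar\zeta)}\,R(\omega;\zeta,\rho),$$

where

$$R(\omega;\zeta,\rho)=I+\frac{\zeta-\bar\zeta}{\omega-\zeta}\,\frac{\rho\bar\rho^T}{\langle\rho,\bar\rho\rangle}+\frac{\bar\zeta-\zeta}{\omega-\bar\zeta}\,\frac{\bar\rho\rho^T}{\langle\rho,\bar\rho\rangle}.$$

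The matrix $R$ is complex orthogonal, and it is real for real $\omega$.

### 5.2 The scattering law

Given a point of $\mathcal R$, divide $1,\dots,N$ into consecutive blocks $k=1,\dots,\nu$. Block $k$ is a single site if $\zeta_k=0$ and a pair otherwise. Let $j(k)$ be its last index.

For a varying configuration, denote the parameters $(\zeta,\rho)$ of block $k$ by $(\chi_k,\sigma_k)$, and put $v_k=e^{-\chi_kt}\sigma_k$.

**Lemma 2.** *Let $(\zeta,\rho)\in\mathcal R$. There are constants $c,C,T_0>0$ and a neighborhood $\mathcal N$ of $(\zeta,\rho)$, uniform for bounded $z_j$, with the following properties.*

*(a) System (3.1) has a solution on $[T_0,\infty)$ with $(\chi,v)=(\zeta,\rho)+O(e^{-ct})$.*

*(b) A solution with $(\chi,v)\in\mathcal N$ at some time $T\ge T_0$ exists for all $t\ge T$ and satisfies $|y_j|\le C|y_{j+1}|$ there.*

*Proof.* For $\chi$ near $\zeta$, the vectors of block $k$ have length comparable to $|\sigma_k|$. In the second form of (3.1), the terms involving only one block give the free equations above.

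It follows that $\dot\chi_k$ and $(\dot\sigma_k-\chi_k\sigma_k)/|\sigma_k|$ are finite sums of ratios $|\sigma_i|/|\sigma_l|$ with $i<l$. The coefficients are smooth in $\chi$ and in the directions of the $\sigma$'s, and they are polynomial in the $z_j$.

On a small neighborhood $\mathcal N_1$ of $(\zeta,\rho)$, the ratios

$$|\sigma_i|/|\sigma_l|=e^{t\operatorname{Re}(\chi_i-\chi_l)}|v_i|/|v_l|$$

are $O(e^{-2ct})$ for some $c>0$. Passing from $\sigma$ to $v$, and differentiating in $(\chi,v)$, introduces only powers of $t$. So in a chart on $\mathcal N_1$, the point $(\chi,v)$ obeys an equation whose right-hand side is $O(e^{-ct})$ together with its first derivatives.

For large $T_0$, the integral equation with limit $(\zeta,\rho)$ at infinity is a contraction. This gives (a). The total displacement after time $T_0$ is $O(e^{-cT_0})$, so a solution starting in a smaller neighborhood $\mathcal N$ stays in a compact part of $\mathcal N_1$. There $|y_j|/|y_{j+1}|$ equals $|\chi_k|$ inside a pair and is exponentially small between blocks. This gives (b). ∎

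**Theorem 3.** *Let $d\ge2$, $z_j\ge0$ and $(\zeta,r)\in\mathcal R$. Define $\rho_\nu^+,\dots,\rho_1^+$ successively by*

$$r_k=(1-z_{j(k)}\zeta_k)\,J_\nu(\zeta_k)\cdots J_{k+1}(\zeta_k)\,\rho_k^+, \tag{5.3}$$

*where $J_l$ belongs to block $l$ with parameters $(\zeta_l,\rho_l^+)$. For all large $t$, system (3.1) has a unique solution with spectral data $(\zeta_k,e^{\zeta_kt}r_k)$. For some $c>0$, its blocks satisfy*

$$\chi_k=\zeta_k+O(e^{-ct}),\qquad\sigma_k=e^{\zeta_kt}\big(\rho_k^++O(e^{-ct})\big),\qquad t\to+\infty .$$

*The same holds as $t\to-\infty$, with the blocks in the opposite order and with vectors $\rho_k^-$ defined by the corresponding form of (5.3).*

*Proof.* For $l\ne k$, the matrix $J_l(\zeta_k)$ is a nonzero multiple of a complex orthogonal matrix. It is real if $\zeta_k=0$. So (5.3) defines a point $(\zeta,\rho^+)\in\mathcal R$. Lemma 2(a) gives a solution with the stated asymptotics, after decreasing $c$. By Lemma 1, it only remains to compute the spectral data of this solution.

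Let $\Phi_l$ be the map (3.5) of block $l$, composed over its sites, and put $\kappa_l=|\sigma_l|$. Then $W=\Phi_\nu\circ\dots\circ\Phi_1(0)$ and $\kappa_{l-1}/\kappa_l\to0$.

By homogeneity, the rescaled maps $w\mapsto\kappa_l^{-1}\Phi_l(\kappa_lw)$ belong to a compact family. They are holomorphic for small $w\in\mathbb C^d$ and for $\omega$ in any compact set that avoids $\zeta_l$ and $\bar\zeta_l$, once $t$ is large. For a pair this includes $\omega=0$. Indeed, $\omega T_jT_{j-1}$ is polynomial in $\omega$, and its lower right entry $\omega p$ is invertible at $\omega=0$. Moreover $\Phi_l(0)$ vanishes there, by (5.2).

The entry $p_N$ is an ordered product with one factor for each block. For small $z$, the factor of block $l$ differs from that of the isolated block by $O(\kappa_{l-1}/\kappa_l)$. Hence $D$ tends to the polynomial in (5.1). Being conserved, it equals that polynomial. By the degree bounds and (3.6), $W$ has the form (5.1) with some coefficients $e^{\zeta_kt}\hat r_k$.

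Let $\Gamma_k$ be a small circle about $\zeta_k$ in the $\omega$-plane. On $\Gamma_k$, induction on the blocks gives

$$\Phi_k\circ\dots\circ\Phi_1(0)=\Phi_k(0)+o(\kappa_k).$$

Put $W_{>k}=\Phi_\nu\circ\dots\circ\Phi_{k+1}(0)$, with $W_{>\nu}=0$. Applying the mean value theorem to each later block, we obtain

$$W=W_{>k}+J_\nu(\omega)\cdots J_{k+1}(\omega)\Phi_k(0)+o(\kappa_k)\qquad\text{on }\Gamma_k .$$

The function $W_{>k}/\omega$ is holomorphic inside $\Gamma_k$. This is also true when $\zeta_k=0$, since then all later blocks are pairs.

Now integrate $W\,d\omega/\omega$ over $\Gamma_k$, use (5.2), divide by $e^{\zeta_kt}$, and let $t\to\infty$. We find that $\hat r_k$ equals the right-hand side of (5.3), so $\hat r_k=r_k$. The argument for $t\to-\infty$ is the same. ∎

Equating the two expressions for $r_k$ gives all shifts of position and phase, and the outgoing planes.

**Remark 2.** For $N=4$ the planes transform by

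$$[\rho_2^+]=\big[R(\zeta_2;\zeta_1,\rho_1^-)\rho_2^-\big],\qquad[\rho_1^+]=\big[R(\zeta_1;\zeta_2,\rho_2^+)^{-1}\rho_1^-\big],$$

independently of the masses. The first matrix acts on $\rho_1^-$, on $\bar\rho_1^-$ and on their orthogonal complement by $\tau$, $\tau^{-1}$ and $1$. Here $\tau=(\zeta_2-\bar\zeta_1)/(\zeta_2-\zeta_1)$, and $|\tau|>1$.

So the second pair keeps its oriented plane exactly when the two incoming planes coincide or are orthogonal. This is automatic for $d=2$ and exceptional for $d\ge3$. Polarization laws of this type are known for smooth matrix solitons [21], and related dressing methods are used for the vector sine-Gordon equation in [18].

## 6 Global polygonal flows and collision-free peakons

A peakon solution may cease to exist because an edge length (3.2) reaches zero, or because the lattice itself becomes singular. By Lemma 1, the second event has codimension at least $d$.

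**Theorem 4.** *Let $d\geq2$ and $N\ge1$.*

*(i) Fix $z_j\ge0$. Almost every point of $\mathcal R$ is the spectral datum of a solution of (3.1) defined for all $t\in\mathbb R$. Almost every $y\in\mathcal M$ has spectral data in $\mathcal R$ and generates such a solution.*

*(ii) Almost every point of $\mathcal R$ has a neighborhood $\mathcal O$ and constants $\mu_*,C>0$ with the following property. For all masses $\mu_j\ge\mu_*$ and all data in $\mathcal O$, Theorem 2 defines a conservative $N$-peakon solution of (1.1) for all $t\in\mathbb R$, and*

$$x_{j+1}(t)-x_j(t)\ge\log\frac{\mu_j\mu_{j+1}}{C}>0 .$$

*In both cases, the behavior as $t\to\pm\infty$ is given by Theorem 3.*

*Proof.* (i) By Lemma 1, $\Sigma\cap\mathcal R$ is a finite union of manifolds of dimension at most $d(N-1)$. Its orbit under the smooth flow $r_k\mapsto e^{\zeta_kt}r_k$ has measure zero in $\mathcal R$, because

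$$d(N-1)+1<dN .$$

For data outside this orbit, $X(t)$ comes from a unique $y(t)\in\mathcal M$ at every time. The local solution of (3.1) through $y(t_0)$ also has data $X(t)$, so it coincides with $y(t)$. Hence $y(t)$ is a global solution.

The recursion of Lemma 1 is a smooth map from the open set $\mathcal R\setminus\Sigma$ to $\mathcal M$. These manifolds have the same dimension, so the map preserves null sets. It remains to show that almost every $y$ has data in $\mathcal R$.

The polynomial $D=p_N\tilde p_N$ is nonnegative on $\mathbb R$, so its degree is even. Let $\omega_a$ be the roots of $\omega^{2\lfloor N/2\rfloor}D(1/\omega)$. Multiply together all the quantities

$$\omega_a,\qquad\omega_a\pm\omega_b,\qquad\omega_a+\omega_b-\omega_c-\omega_e,$$

taken over distinct indices. For odd $N$, multiply also by the squared length of the coefficient of $z^{N-1}$ in $P$. The result is a rational function of $y$. It is not identically zero, since all data in $\mathcal R$ occur by Theorem 3.

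Where this function is nonzero, the roots are simple and hence non-real. Distinct conjugate pairs have distinct nonzero real parts, and $X\in\mathcal S_N$. The identity $|P|^2=DE$ makes the residues of $W$ isotropic. They are nonzero, since otherwise $D$, $P$ and $E$ would have a common zero. So the data lie in $\mathcal R$.

(ii) Apply (i) with all $z_j=0$. Almost every point of $\mathcal R$ then gives a global solution $y^0(t)$. By Theorem 3, for a large $T$ this solution lies at the times $\pm T$ in the neighborhoods supplied by Lemma 2 and by its analogue for negative time.

The recursion of Lemma 1 consists of evaluations and exact polynomial divisions. It succeeds under the open conditions $W_j(z_j)\notin\{0,\infty\}$. Its output therefore depends continuously on the spectral data and on $(z_1,\dots,z_N)$. The vector field (3.1) is also continuous in the $z_j$.

Thus, for nearby data and small $z_j$, the solution exists on $[-T,T]$, stays close to $y^0$, and lies in the same neighborhoods at $\pm T$. By Lemma 2(b), it is global and satisfies $|y_j|\le C|y_{j+1}|$ for all $t$, with one constant $C$. Choose $\mu_*$ so large that $z_j=\mu_j^{-2}$ is small enough and $\mu_*^2>C$. The assertion now follows from (3.2). ∎

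**Remark 3.** System (2.2) is invariant under $(x_j,m_j)(t)\mapsto(x_j,\kappa m_j)(\kappa^2t)$. Hence for *any* prescribed masses there is a nonempty open set of global collision-free solutions.

Some relation between the masses and the spectrum is necessary. By Theorem 3, the distance within a pair tends to $\log(\mu_{j-1}\mu_j/|\zeta_k|)$, and this must be nonnegative.

**Remark 4.** The condition $d\ge2$ is sharp. For $d=1$ and $N=3$, take

$$W=r_0+\frac{r_1e^{\zeta t}}{1-\zeta z},\qquad\zeta<0,\quad r_0r_1<0 .$$

These data form an open set of dimension three. For every choice of masses, $y_3=W(z_3,t)$ vanishes at a finite time. So the analogues of both parts of Theorem 4 fail in the scalar case.

## 7 Concluding remarks

We have extended the curve flows of [20] from smooth curves to geodesic polygons, where they are equivalent to the conservative peakon dynamics. In hyperbolic space we integrated these flows in every dimension, going beyond the cases $d=1$ and $d=2$ of [7] and [1]. The extra components have two effects. From $d=2$ on, singularities of the lattice are exceptional. From $d=3$ on, the rotating pairs change their planes when they interact.

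Several questions are left open. On the sphere we have proved only Theorem 1, and closed polygons should lead to a periodic spectral problem. Theorem 3 does not cover real nonzero $\zeta_k$, multiple eigenvalues or equal velocities. Finally, the polygonal flow continues when an edge length changes sign, but $u$ then becomes multivalued. We have not studied single-valued continuations past such a collision.

## References

[1] Anco S.C., Chang X., Szmigielski J., The dynamics of conservative peakons in the NLS hierarchy, arXiv:1711.01429.

[2] Anco S.C., Mobasheramini F., Integrable U(1)-invariant peakon equations from the NLS hierarchy, *Phys. D* **355** (2017), 1–23.

[3] Beals R., Sattinger D.H., Szmigielski J., Multipeakons and the classical moment problem, *Adv. Math.* **154** (2000), 229–257.

[4] Bochnak J., Coste M., Roy M.-F., *Real algebraic geometry*, Springer, Berlin, 1998.

[5] Camassa R., Holm D.D., An integrable shallow water equation with peaked solitons, *Phys. Rev. Lett.* **71** (1993), 1661–1664.

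[6] Chang X.-K., Hu X.-B., Szmigielski J., Zhedanov A., Isospectral flows related to Frobenius–Stickelberger–Thiele polynomials, arXiv:1912.12019.

[7] Chang X., Szmigielski J., Lax integrability and the peakon problem for the modified Camassa–Holm equation, *Comm. Math. Phys.* **358** (2018), 295–341.

[8] Chou K.-S., Qu C.Z., Integrable equations arising from motions of plane curves, *Phys. D* **162** (2002), 9–33.

[9] Doliwa A., Santini P.M., Integrable dynamics of a discrete curve and the Ablowitz–Ladik hierarchy, *J. Math. Phys.* **36** (1995), 1259–1273.

[10] Gao Y., Li L., Liu J.-G., Patched peakon weak solutions of the modified Camassa–Holm equation, arXiv:1703.07466.

[11] Goldstein R.E., Petrich D.M., The Korteweg–de Vries hierarchy as dynamics of closed curves in the plane, *Phys. Rev. Lett.* **67** (1991), 3203–3206.

[12] Graves-Morris P.R., Vector valued rational interpolants I, *Numer. Math.* **42** (1983), 331–348.

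[13] Graves-Morris P.R., Baker G.A. Jr., Woodcock C.F., Cayley's theorem and its application in the theory of vector Padé approximants, *J. Comput. Appl. Math.* **66** (1996), 255–265.

[14] Gui G., Liu Y., Olver P.J., Qu C.Z., Wave-breaking and peakons for a modified Camassa–Holm equation, *Comm. Math. Phys.* **319** (2013), 731–759.

[15] Hasimoto H., A soliton on a vortex filament, *J. Fluid Mech.* **51** (1972), 477–485.

[16] Hone A.N.W., Novikov V.S., Szmigielski J., Vector peakon equations and isospectral flows in Clifford algebras, arXiv:2606.17238.

[17] Karlson A., Szmigielski J., Two-peakon dynamics in the Clifford algebra generalization of the Camassa–Holm equation, arXiv:2608.08194.

[18] Mikhailov A.V., Papamikos G., Wang J.P., Dressing method for the vector sine-Gordon equation and its soliton interactions, arXiv:1506.01878.

[19] Olver P.J., Rosenau P., Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support, *Phys. Rev. E* **53** (1996), 1900–1906.

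[20] Qu C.Z., Song J.F., Yao R.X., Multi-component integrable systems and invariant curve flows in certain geometries, *SIGMA* **9** (2013), 001.

[21] Veselov A.P., Yang–Baxter maps and integrable dynamics, *Phys. Lett. A* **314** (2003), 214–221.

[22] Wynn P., Continued fractions whose coefficients obey a non-commutative law of multiplication, *Arch. Rational Mech. Anal.* **12** (1963), 273–312.
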